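# Ergodic measures of infinite entropy for every transcendental function and every transcendental Hénon map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every transcendental entire or meromorphic function has a mixing invariant measure of infinite entropy whose support is the Julia set. Preimages and periodic points equidistribute to this measure with respect to a smooth weight. This answers a question of Arosio, Benini, Fornæss and Peters. We also prove that every aperiodic measure-preserving automorphism is realized by every transcendental Hénon map and, as a natural extension, by every transcendental function.

## 1. Introduction

For a rational map of degree at least two, preimages and periodic points equidistribute to the measure of maximal entropy (Lyubich [L], Freire–Lopes–Mañé [FLM]). For transcendental maps the following was known.

- Every transcendental entire function has an ergodic measure of positive entropy [CF]. Its topological entropy is infinite (Wendt [W], Benini–Fornæss–Peters [BFP]). The topological entropy of every transcendental Hénon map is also infinite [ABFP1]. These results give ergodic measures of arbitrarily large *finite* entropy.
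- Arosio, Benini, Fornæss and Peters [ABFP2] constructed mixing measures of *infinite* entropy, by weighted equidistribution of preimages, for three classes of entire functions. These are certain disjoint-type maps and two classes with very rapidly decreasing Taylor coefficients. For two of the three classes they also equidistributed periodic points.

The question motivating [ABFP2], left open there, is whether an ergodic measure of infinite entropy always exists. We prove that it does, together with both equidistribution statements.

Let $f$ be a transcendental meromorphic function on $\mathbb C$, possibly entire, with Julia set $J\subset\mathbb C$. Let $T\subset \mathbb C$ be the set of values having only finitely many simple preimages. By Nevanlinna theory [Ha], $\#T\le4$, and $\#T\le2$ if $f$ is entire. Put
$$X=\mathbb C\setminus T,\qquad Y=\{z\in X: f(z)\in X,\ f'(z)\neq0\}.$$
A *weight* is a $C^\infty$ function $Q:Y\to[0,1]$, extended by zero outside $Y$, such that $\sum_{f(z)=w}Q(z)=1$ for all $w\in X$. Write
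$$Q^n(z)=\prod_{j=0}^{n-1}Q(f^jz),\qquad Q^n_w=\sum_{f^n(z)=w}Q^n(z)\delta_z,$$
$$\mathrm{Per}_n=\{z: f^n(z)=z,\ |(f^n)'(z)|\ge2\}.$$
Convergence of measures is tested against all bounded continuous functions.

**Theorem A.** *For every transcendental meromorphic function $f$ there are a weight $Q$ and an invariant probability measure $\mu$ such that:*

1. *$\operatorname{supp}\mu=J$, the system $(f,\mu)$ is exact (hence mixing), and $h_\mu(f)=\infty$;*
2. *$Q^n_w\to\mu$ for every $w\in X$, locally uniformly in $w$;*
3. *$\sum_{z\in\mathrm{Per}_n}Q^n(z)\delta_z\to\mu$.*

*One can also arrange either one of the following.*

*(a) $Q>0$ on all of $Y$.*

*(b) Statement 3 holds with the sum taken over all solutions of $f^n(z)=z$.*

*In each case there are uncountably many such measures $\mu$.*

As in [ABFP2], the weight is constructed and is not canonical. We make no claim about the particular weights used there.

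A *transcendental Hénon map* is an automorphism $F(z,w)=(f(z)-\delta w,z)$ of $\mathbb C^2$, where $f$ is transcendental entire and $\delta\ne0$.

**Theorem B.** *Let $S$ be any aperiodic automorphism of a standard probability space.*

1. *Every transcendental Hénon map $F$ has an invariant probability measure $\mu$ such that $(F,\mu)$ is isomorphic to $S$.*
2. *Every transcendental meromorphic function has an invariant probability measure on its Julia set whose natural extension is isomorphic to $S$.*

In particular, every transcendental Hénon map has a Bernoulli measure of infinite entropy. Results of this type go back to Krieger's generator theorem. They are known for Markov shifts below their entropy [Ho] and for generic homeomorphisms [CM].

**Method.** Section 3 shows that $f(r\zeta)/M(r)$, where $M$ is the maximum modulus, always has many islands. This joins a fixed scale to arbitrarily large scales by superexponentially many orbits. The weight is a mixture of a weight driving all backward orbits to one repelling cycle and of rare jumps. We estimate periodic sums separately for each sequence of jumps, which handles the heavy tails of the return times.

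Combining rescaling with Ahlfors' theorem follows [W, B2]. Obtaining entropy from rare long excursions follows [ABFP2]. The contraction argument in Section 7 is the anti-integrable method of [AA].

## 2. Preliminaries

A *branch over* a domain $V$ is a holomorphic map $g:V\to\mathbb C$ with $f\circ g=\mathrm{id}$. Its image is a *simple island* over $V$. Distinct branches over $V$ have disjoint images. For a disc $\Delta$, we write $t\Delta$ for its concentric dilation.

Besides Koebe's theorems, we use two classical facts.

**Ahlfors' theorem** [Ha, B2]. Fix five Jordan domains in $\mathbb C$ with disjoint closures. A family of meromorphic functions with no simple island over any of them is normal. For holomorphic functions, three domains suffice. A transcendental meromorphic function has infinitely many simple islands over one of the five.

**Density** [B1]. The set $J$ is nonempty and perfect, and repelling periodic points are dense in it.

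**Lemma 1.** *Let $U$ be a disc meeting $J$, and let $w\in X$. For all large $n$ there is $z\in U$ with $f^n(z)=w$ and $z,\dots,f^{n-1}(z)\in Y$.*

*Proof.* Every point of $X$ has infinitely many preimages in $Y$.

Suppose first that all iterates are holomorphic on $U$. No subsequence is normal there, since $U$ contains a repelling periodic point. The forward orbit of $T$ contains only finitely many points of $f^{-1}(w)$, so we can choose five points of $f^{-1}(w)\cap Y$ outside it. By Ahlfors' theorem, every sufficiently high iterate takes one of these five values at a noncritical point of $U$. The resulting orbit lies in $Y$.

Otherwise some $f^m$ has a pole in $U$. Then every sufficiently large value has a simple preimage under $f^m$ in $U$ whose first $m$ iterates avoid $T$. For $n>m$, apply this to the endpoint of a backward orbit of $w$ in $Y$ of length $n-m$, choosing that endpoint very large. ∎

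## 3. Towers of islands

In this section $f$ has finitely many poles. Write $f=f_0+o(1)$ at infinity with $f_0$ entire, and let $M(r)=\max_{|z|=r}|f_0|$. Since $f_0$ is transcendental and $\log M$ is convex in $\log r$,
$$M(r)/r\to\infty,\qquad M(tr)/M(r)\to\infty\quad(t>1).\tag{1}$$

Fix $\delta\neq0$, put $\alpha=\max(|\delta|,|\delta|^{-1})$, and fix $0<\eta<\sigma\le1/(300\alpha)$. A triple of points is *separated* if its mutual distances are at least $3\sigma$. A *target* is a point $w$ with $1/(2\alpha)\le|w|\le2\alpha$.

Given $K\ge1$, consider a disc $D(c,\eta r/2)$ with $r/2\le|c|\le2r$. It *serves* a target $w$ if it contains $K$ simple islands over $D(M(r)w,\sigma M(r))$. It is *$K$-rich* if

- it serves a member of every separated triple of targets, and
- in case it contains no zero of $f$, it serves every target.

**Lemma 2.** *For every $K$ and all large $r$, there are nine $K$-rich discs whose centres are at least $r/100$ apart.*

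*Proof.* Suppose this fails along $r_k\to\infty$, and put $f_k(\zeta)=f(r_k\zeta)/M(r_k)$. After passing to a subsequence, the rescaled centres of all rich discs lie in at most eight fixed closed discs of radius $1/50$. Choose a circle $|\zeta|=t\in(1,2)$, and a radial segment joining it to $|\zeta|=3/4$, both avoiding these discs. Call their union $\Sigma$.

Let $\zeta_0\in\Sigma$. The disc centred at $r_k\zeta_0$ is not rich. Along a subsequence the same clause fails, and the one or three offending targets converge. In $D(\zeta_0,\eta/2)$, the function $f_k$ has fewer than $K$ simple islands over the $\sigma$-disc about each offending target. Mark a point in each island, and pass to a subsequence along which the marked points converge.

Near any point other than these finitely many limits, $f_k$ eventually has no simple island over the discs of radius $1.2\sigma$ about the limiting targets. So $(f_k)$ is normal there. For the first clause this is Ahlfors' theorem. For the second, apply that theorem to a cube root of the zero-free function $f_k$.

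Finitely many discs $D(\zeta_0,\eta/2)$ cover $\Sigma$. Move $\Sigma$ slightly to avoid the finitely many exceptional points. A subsequence of $(f_k)$ is then normal on a connected neighbourhood of $\Sigma$. By (1), it tends to $0$ where $0<|\zeta|<1$, hence on all of $\Sigma$. But (1) also shows that its maximum on the circle tends to infinity. ∎

Let $1\le s\le r$. Call $c$ an *$s$-top of scale $r$* if every separated triple in $\{|w|\le4\alpha\}$ has a member $w$ such that $D(c,\eta r)$ contains a simple island over $D(sw,\sigma s)$.

**Lemma 3.** *The following hold for all large $r$ and all $s\in[1,r]$.*

*(i) The centre of a rich disc containing a zero of $f$ is an $s$-top.*

*(ii) If $\min_{|z|=r}|f|\le1$, there is an $s$-top on $|z|=r$.*

*Proof.* If $c_k$ is not an $s_k$-top of scale $r_k\to\infty$, then Ahlfors' theorem makes a subsequence of $f(c_k+r_k\zeta)/s_k$ normal on $|\zeta|<\eta$.

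In (i), apply richness to the triple $1,i,-1$. It shows that in $|\zeta|<\eta/2$ these functions have both a zero and a value of modulus $M(r_k)/s_k\to\infty$. This contradicts normality.

If (ii) fails, a finite covering makes a subsequence of $f(r_k\zeta)/s_k$ normal near the unit circle. On that circle the minimum modulus is at most $1$ and the maximum tends to infinity, again a contradiction. ∎

Choose a nondecreasing integer function $\kappa(r)\to\infty$ such that Lemma 2 holds with $K=\kappa(r)$ for all large $r$. Given scales $r_{j+1}=M(r_j)$, a *$\delta$-chain* is a sequence $c_0,\dots,c_n$ with $r_j/2\le|c_j|\le2r_j$ such that
$$D(c_j,\eta r_j)\text{ contains }\kappa(r_j)\text{ simple islands over }D(\delta c_{j+1},\sigma r_{j+1})\qquad(j<n).$$
A *$1$-chain* is defined in the same way, without the factor $\delta$.

**Proposition 4.** *Let $\rho$ be large. For arbitrarily large $n$ there is $r_0\in[\rho,M(\rho)]$ with the following property. For each $s\in[1,r_n]$ there are*

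- *an $s$-top $x$ of scale $r_n$,*
- *a $1$-chain $u_0,\dots,u_n=x$, and*
- *three $\delta$-chains $v_0,\dots,v_n=x$ whose points $v_{n-1}/r_{n-1}$ form a separated triple.*

We call these data a *tower*.

*Proof.* By the Casorati–Weierstrass theorem there are arbitrarily large $R$ with $\min_{|z|=R}|f|\le1$. Write $R=r_m$ with $r_0\in[\rho,M(\rho)]$. At each scale $r_j$, choose nine centres as in Lemma 2. Each disc at level $j$ serves all but at most two of the rescaled centres at level $j+1$, and likewise for their multiples by $\delta$. By induction, at each level at least seven centres end a $1$-chain, and at least seven end a $\delta$-chain.

Suppose five discs at level $m-1$ are zero-free. At least three of their centres end $\delta$-chains, and at least one ends a $1$-chain. These discs serve every target. Take $n=m$, and take $x$ from Lemma 3(ii).

Otherwise five centres at level $m-1$ are tops, by Lemma 3(i). Take $n=m-1$. A given $1$-chain ending at level $n-1$ extends to three of these tops. Each of seven $\delta$-chains with distinct endpoints at level $n-1$ extends to one of those three. So three of them extend to the same top $x$. ∎

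## 4. Construction of the weight

We distinguish **Case I**, where $f$ has finitely many poles, from **Case II**, where it has infinitely many.

In Sections 4–6, Lipschitz constants and derivative norms refer to the metric $|dz|/(1+|z|)$. The *size* of a domain is its diameter in the induced path metric. Discs remain Euclidean.

### 4.1. A ladder to infinity

For small $\eta$ with $2\pi/\eta\in\mathbb N$, put $\Gamma=\exp(\eta(\mathbb Z+i\mathbb Z))$ and $\Delta_c=D(c,4\eta|c|)$. Every $u\ne0$ is within $\eta|c|$ of some $c\in\Gamma$.

We construct a repelling periodic point $p$ with cycle $O\subset Y$, a disc $D$ centred at $p$, a compact set $K_0\subset X$, and a set $\Gamma_1\subset\Gamma$. The discs $20\Delta_c$, $c\in\Gamma_1$, lie outside a fixed open disc centred at $0$ containing $T\cup O$. With $\Omega=\bigcup_{c\in\Gamma_1}2\Delta_c$, the following will hold.

**(L1)** Each $c\in\Gamma_1$ has a finite nonempty set $\mathcal G_c$ of branches over $20\Delta_c$. Each branch has derivative norm at most $1/2$ on $5\Delta_c$. Its image lies in $K_0$, or in some $\Delta_{c'}$ with $c'\in\Gamma_1$ and $|c'|\le|c|/2$.

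**(L2)** There are distinct branches $e_m:D\to\Omega$, with uniformly bounded derivative norms, such that $e_m(p)\to\infty$.

Note that all but finitely many repelling cycles lie in $Y$.

*Case I.* Take three points on such cycles, and take $s\ge1$ exceeding their moduli. Let $\delta=1$. Choose $\sigma$ so that the three points, divided by $s$, are separated, and let $\eta\le\sigma/240$. For large $\rho$, Proposition 4 gives towers with $n\to\infty$. For one of the three points, $p$, infinitely many towers supply a branch $e_m:D(p,\sigma s)\to D(x,\eta r_n)$.

Round the points $u_j$, $j\ge1$, of these towers to points $c\in\Gamma$, and let $\Gamma_1$ be the resulting set. Then
$$D(u_j,\eta r_j)\subset\Delta_c,\qquad 20\Delta_c\subset D(u_j,\sigma r_j).$$
For each $c$, fix one occurrence, and let $\mathcal G_c$ consist of the $\kappa(r_{j-1})$ branches given by that chain. Put $K_0=\{\rho/3\le|z|\le3M(\rho)\}$. Cauchy's estimate gives (L1). Moreover $\#\mathcal G_c\to\infty$ as $c\to\infty$, and for each $c$ there is $r\ge\rho$ with
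$$|w|/M(r),\ \ |g(w)|/r\in[1/3,3]\qquad(w\in5\Delta_c,\ g\in\mathcal G_c).\tag2$$

*Case II.* Let $K_0\subset X$ be a closed disc about a pole, and let $\Gamma_1$ consist of all sufficiently large $c\in\Gamma$. Let $\mathcal G_c$ consist of one branch near that pole. Its image shrinks to the pole as $c\to\infty$, so Cauchy's estimate gives (L1). Ahlfors' theorem, applied to discs about five repelling periodic points with cycles in $Y$, gives $p$ and the $e_m$.

In both cases, after discarding finitely many $m$, each $e_m$ omits $0$ and sends $p$ into some $\Delta_c$ with $c\in\Gamma_1$. Koebe's theorem bounds $|e_m'/e_m|$ uniformly near $p$. Shrinking $D$ gives (L2).

### 4.2. The base weight

Choose a union $B$ of small disjoint discs about the points of $O$, with $\overline B\subset X\setminus\overline\Omega$, such that the inverse branch $\gamma$ along the cycle maps $\overline B$ into $B$. We may assume that $\|D\gamma^j\|\le C\theta^j$ on $B$, where $1/2\le\theta<1$, and that $\overline D\subset B$.

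A *move* consists of a compactly supported smooth function $\chi:X\to[0,1]$, an open set $U$ on which $\chi=1$, and a finite nonempty set $\mathcal G$ of branches defined near $\operatorname{supp}\chi$, with disjoint images in $Y$. We make a list of moves $(\chi_i,U_i,\mathcal G_i)_{i\ge0}$ with $\bigcup U_i=X$ and
$$g(\operatorname{supp}\chi_i)\subset U_0\cup\dots\cup U_{i-1}\qquad(i\ge1,\ g\in\mathcal G_i).\tag3$$

Take $U_0=B$ and $\mathcal G_0=\{\gamma\}$, with $\gamma(\operatorname{supp}\chi_0)\subset B$. Any $w\in X$ can be covered by appending finitely many moves. Indeed, Lemma 1 gives a backward orbit in $Y$ from $w$ to $B$. We append one-branch moves with small supports around its points, starting at the end next to $B$.

First cover $K_0$ in this way by finitely many moves, called *initial* (move $0$ is one of them). Then append countably many such moves covering $X$, interleaved with the *ladder moves* $(\chi(w/c),3\Delta_c,\mathcal G_c)$, $c\in\Gamma_1$. Here $\chi$ is a fixed profile placing the support in $4\Delta_c$.

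List the ladder moves by increasing $|c|$, so that (L1) gives (3). List each of them before every non-initial, non-ladder move whose support meets its own. This is possible because the ladder discs are locally finite.

The functions $\psi_i=\chi_i\prod_{j<i}(1-\chi_j)$ form a locally finite partition of unity on $X$. From $w\in X$, choose $i$ with probability $\psi_i(w)$, and apply a uniformly chosen branch in $\mathcal G_i$. Let $P(z)$ be the probability of passing from $f(z)$ to $z$. Then $P$ is a weight. A *$P$-path* is a backward orbit $z_0,z_1,\dots$ with $P(z_i)>0$ for all $i\ge1$.

If $w\in U_i$, only moves of index at most $i$ act at $w$. Hence (3) implies:

**(P)** The $P$-paths starting in a compact subset of $X$ stay in a compact subset of $X$ and enter $B$ in bounded time. Once in $B$, they follow $\gamma$.

Fix a compact set $K_1\subset X$ containing the supports of the initial moves and, in Case I, the set $\Omega\cap\{|z|\le6M(\rho)\}$. On $\bigcup_{c\in\Gamma_1}3\Delta_c\setminus K_1$ only ladder moves act. Put
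$$I(w)=-\log\max_{f(z)=w}P(z).$$
This function vanishes on $B$.

**Lemma 5.** *There are integers $H_m$ and numbers $S_m$ such that every $P$-path from $e_m(D)$ enters $B$ in fewer than $H_m$ steps and satisfies $\sum_iI(z_i)\ge S_m$. In Case I, $H_m\to\infty$ and $S_m/H_m\to\infty$. In Case II, $H_m$ is bounded.*

*Proof.* In Case II the path meets $K_1$ within one step, and (P) applies.

In Case I, let $r_0,\dots,r_n$ be the scales of the tower supplying $e_m$. By (1), with $\rho$ large, $M(r)/M(R)\in[1/18,18]$ implies $r/R\in[1/2,2]$ for $r,R\ge\rho$. Induction using (2) therefore gives $|z_i|/r_{n-i}\in[1/6,6]$ up to the first visit to $K_1$. That visit occurs between times $n-O(1)$ and $n$. So we may take $H_m=n+O(1)$.

On $\Omega\setminus K_1$ we have $I(w)\ge\min\{\log\#\mathcal G_c:w\in4\Delta_c\}$, which tends to infinity with $w$. Since $r_j\ge M^j(\rho)$, we can take $S_m$ with $S_m/n\to\infty$. ∎

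Say that a weight $R$ *splits over a domain $V\subset X$ with error $t$* if there are finitely many distinct branches $g:V\to Y$ such that $R$ vanishes on the rest of $f^{-1}(V)$ and
$$\sum_g\operatorname{osc}_V(R\circ g)\le t.$$
The domains $g(V)$ with $R\circ g\not\equiv0$ are the *$R$-pullbacks* of $V$. Call $V$ *$t$-small* if, for every $j\ge0$, each $j$-fold $P$-pullback has size at most $\theta^jt$ and $P$ splits over it with error $\theta^jt$.

**Lemma 6.** *For every compact $K\subset X$ there is $a(K)\ge1$ such that every domain of size at most $t\le1/a(K)$ meeting $K\cup\Omega$ is $a(K)t$-small.*

*Proof.* A sufficiently small domain that meets $\Omega$ but not $K_1$ lies in some $3\Delta_c$. Only boundedly many ladder moves act on it. Their functions $\psi_i$ are uniformly Lipschitz, and their branches contract the whole domain. So $P$ splits with error at most a constant times the size. The pullbacks have at most half the size and lie in $\Omega\cup K_0$. This continues until a pullback meets $K\cup K_1$.

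Choose $m$ with $K\cup K_1\subset U_0\cup\dots\cup U_m$. From then on, for sufficiently small domains, only moves of index at most $m$ act. Their branches have bounded derivatives on fixed neighbourhoods of the supports, and their $\psi_i$ are Lipschitz. By (3), after at most $m$ further steps the pullback lies in $B$. Thereafter only $\gamma$ acts, with error zero. Combining the three stages proves the lemma. ∎

Letting the size tend to zero gives
$$\|Df^j(z_j)\|\ge1/a(K)\quad\text{for every $P$-path with }z_0\in K\cup\Omega.\tag4$$
For later use, fix $b(K)$ such that, for every $W\ge1$, the set $K$ is covered by at most $b(K)W^2$ discs of radius $1/(400a(K)W)$ centred in $K$.

### 4.3. Jumps

A *jump* $(\beta,g)$ consists of a compactly supported smooth function $\beta:X\to[0,1]$ and a branch $g$ into $Y$ defined near $\operatorname{supp}\beta$. Its *landing set* is $g(\operatorname{supp}\beta)$. We use two countable families of jumps.

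The *entrances* are the jumps $(\beta,e_m)$, with one fixed function $\beta$ supported in $D$ and equal to $1$ near $p$.

The *auxiliary jumps* depend on the option in Theorem A. For (a), choose them so that their sets $g(\{\beta>0\})$ cover $Y$.

For (b), consider each $y\notin O$ whose orbit lies in $Y$ and lands on $O$. Choose a compact neighbourhood $K\subset X$ of $y$ and $\ell$ with $\|Df^\ell(y)\|>4a(K)$. Take a jump with $y\in g(\{\beta>0\})$ whose landing set $E$ is so small that
$$E\subset K\cup\Omega,\qquad\|Df^\ell\|\ge4a(K)\text{ on }E,\qquad E\text{ contains no point of period}\le\ell.\tag5$$
This is possible because $y$ is not periodic. By (L2), all entrances also satisfy (5), with $K=\emptyset$ and a common $\ell$. For this, take $\ell$ large and then take the support of $\beta$ so small that its first $\ell$ iterates stay very close to $O$.

Enumerate all jumps as $(\beta_k,g_k)_{k\ge1}$. Let $Q_k$ be the weight that sends $w$ to $g_k(w)$ with probability $\beta_k(w)$ and otherwise uses $P$. Put $Q_0=P$.

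Choose integers $h_k\ge1$ such that $P$-paths from $\operatorname{supp}\beta_k\cup g_k(\operatorname{supp}\beta_k)$ enter $B$ in fewer than $h_k$ steps. For the entrance $e_m$, take $h_k=H_m$. Put $h_0=0$.

There are constants $a_0=\theta$ and $a_k\ge\max(1,b(\operatorname{supp}\beta_k))$, **bounded over all entrances**, with the following property.

**(J)** If $V$ is $t$-small and $a_kt\le1$, then $Q_k$ splits over $V$ with error $2a_kt$, and its pullbacks are $a_kt$-small.

This is immediate if $k=0$ or if $\beta_k$ vanishes on $V$. Otherwise, for large $a_k$, the branch $g_k$ is defined on $V$, and the error is at most $(1+3\operatorname{Lip}\beta_k)t$. The domain $g_k(V)$ has size $O(t)$ and meets the landing set, so Lemma 6 applies to it. For entrances all constants are uniform, by (L2).

Finally, choose $\varepsilon_k>0$ with
$$\sum_{k\ge1}\varepsilon_kh_ka_k^6\le\frac{1-\theta}2\le\frac14,\tag6$$
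put $\varepsilon_0=1-\sum_{k\ge1}\varepsilon_k$, and define
$$Q=\sum_{k\ge0}\varepsilon_kQ_k.$$
Writing $\varepsilon(m)$ for the coefficient of the entrance $e_m$, we also require
$$\sum_m\varepsilon(m)S_m=\infty\ \text{ in Case I},\qquad\sum_m\varepsilon(m)\log\frac1{\varepsilon(m)}=\infty\ \text{ in Case II}.\tag7$$
This is compatible with (6), by Lemma 5 and the boundedness of $a_k$ over entrances.

Take the auxiliary coefficients so small that their part of the series converges in $C^\infty_{\rm loc}(Y)$. The entrances contribute a multiple of $(1-\beta\circ f)P$ and a locally finite sum. Thus $Q$ is a weight. Under either option, it is positive along every orbit in $Y$ that lands on $O$.

### 4.4. Random words

Let $A_k\varphi(w)=\sum_{f(z)=w}Q_k(z)\varphi(z)$ and $A=\sum\varepsilon_kA_k$. These operators preserve $C_b(X)$. For a word $\omega=(\omega_1,\dots,\omega_n)$ of nonnegative integers, put
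$$A_\omega=A_{\omega_1}\cdots A_{\omega_n},\qquad Q^\omega(z)=\prod_{j=1}^nQ_{\omega_j}(f^{n-j}z),$$
$$\Pi_j=a_{\omega_1}\cdots a_{\omega_j},\qquad W(\omega)=\sum_{j=0}^n\Pi_j.$$
Let the letters be independent with law $(\varepsilon_k)$. Then $A^n=\mathbb EA_\omega$ and $Q^n=\mathbb EQ^\omega$. By (6), $\mathbb Ea_{\omega_1}^6<1$. Minkowski's inequality gives
$$\sup_n\mathbb EW^6<\infty,\qquad\mathbb E\Pi_n\to0.\tag8$$

Suppose $V$ is $t$-small and $tW\le1/2$. Iterating (J) gives finitely many branches $G$ of $f^{-n}$ over $V$ that carry all the weight $Q^\omega$. Their $j$-th intermediate images have size at most $t\Pi_j$. Also
$$\sum_G\sup_VQ^\omega\circ G\le\prod_{j=1}^n(1+2t\Pi_j),\qquad\sum_G\inf_VQ^\omega\circ G\ge\prod_{j=1}^n(1-2t\Pi_j).$$
Consequently
$$\sum_G\sup_VQ^\omega\circ G\le3,\qquad\sum_G\operatorname{osc}_V(Q^\omega\circ G)\le6tW.\tag9$$

## 5. Preimages and entropy

In Sections 5 and 6, a *test function* is a real function $\varphi$ with $|\varphi|\le1$ and $\operatorname{Lip}\varphi\le1$. Test functions determine weak convergence.

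Let $(Z_n)$ be the Markov chain with operator $A$. At each step it draws $k$ with probability $\varepsilon_k$. If $k\ge1$, it takes jump $k$ with probability $\beta_k(Z_n)$. If it does not jump, it uses $P$.

**Equicontinuity.** On a $t$-small domain, $\operatorname{osc}A_\omega\varphi\le7tW$. This follows from (9) when $tW\le1/2$, and is trivial otherwise. By (8) and Lemma 6, the sequence $(A^n\varphi)$ is locally equicontinuous.

**Tightness.** Let $w$ range over a compact subset of $X$, and let $n$ be large. By (P), $Z_n\in B$ unless the last jump, of index $k$ say, occurred in the last $h_k$ steps. So (6) gives
$$Q^n_w(B)\ge3/4.\tag{10}$$
Similarly, a compact set containing $B$ and all $P$-paths from the first $m$ landing sets has mass at least $1-\sum_{k>m}\varepsilon_kh_k$. Hence the measures $Q^n_w$ are uniformly tight in $X$. A limit of their Cesàro averages is a stationary probability measure $\mu$. It is $f$-invariant because $f(Z_{n+1})=Z_n$.

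**A lower bound.** For every disc $U$ meeting $J$ there is $c>0$ such that
$$Q^n_w(U)\ge c\qquad\text{for all }w\in X\text{ and }n\ge n(w).\tag{11}$$
Indeed, Lemma 1 gives $N$ with $Q_w^N(U)>0$ for all $w\in O$. By lower semicontinuity, this quantity is bounded below near $O$. For a fixed $j$, the chain passes from any point of $B$ into that neighbourhood in $j$ steps with probability at least $\varepsilon_0^j$. Now apply (10).

**Convergence.** Put $d(w,w')=\limsup_n|A^n\varphi(w)-A^n\varphi(w')|$ and $d^*=\sup d$. Suppose $d^*>0$. By equicontinuity there is a disc $U$ about $p$ with $d\le d^*/2$ on $U\times U$. Run independent chains from $w$ and $w'$. Fatou's lemma and (11) give, for large $m$,
$$d(w,w')\le\mathbb E\,d(Z_m,Z'_m)\le(1-c^2/2)\,d^*.$$
Taking the supremum gives a contradiction, so $d=0$. Integrating over $w'$ against $\mu$ shows that $A^n\varphi(w)\to\mu(\varphi)$. Equicontinuity and tightness make the convergence locally uniform for every bounded continuous function. This proves Theorem A(2).

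**Support and exactness.** All preimages of $p$ lie in $J$, so $\operatorname{supp}\mu\subset J$. The bound (11) gives equality.

Let $\mathcal B$ be the Borel $\sigma$-algebra. By stationarity, the conditional law of $z$ given $f^n(z)=w$ is $Q^n_w$. Thus
$$\mathbb E_\mu(\varphi\mid f^{-n}\mathcal B)=(A^n\varphi)\circ f^n\to\mu(\varphi)\quad\text{in }L^1(\mu),$$
which is exactness.

**Entropy.** For every finite partition $\xi$ we have $h_\mu(f,\xi)\ge H_\mu(\xi\mid f^{-1}\mathcal B)$. Refining $\xi$ to the partition into points gives
$$h_\mu(f)\ge\int\mathcal H\,d\mu,\qquad\mathcal H(w)=-\sum_{f(z)=w}Q(z)\log Q(z).$$

In Case II, $Q(e_m(w))\ge\varepsilon(m)$ for $w$ near $p$. By (7), $\mathcal H=\infty$ on a set of positive measure.

In Case I, concavity of entropy gives $\mathcal H\ge\varepsilon_0I$. A $P$-path visits $\operatorname{supp}\beta_k\setminus B$ at most $h_k$ times. So from any point, the probability of jumping before reaching $B$ is at most $\sum\varepsilon_kh_k\le1/4$.

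In the stationary chain, the entrance $e_m$ is taken at a given step with probability $\varepsilon(m)\mu(\beta)$. Decompose $\mathbb EI(Z_n)$ according to the time and index of the last jump, and let $n\to\infty$. Lemma 5 and (7) give
$$\int I\,d\mu\ge\frac34\,\mu(\beta)\sum_m\varepsilon(m)S_m=\infty.$$
This proves Theorem A(1).

**Uncountably many measures.** Multiplying all $\varepsilon_k$, $k\ge1$, by $t\in(0,1]$ preserves every requirement. The value $Q(\gamma(p))$ is strictly decreasing in $t$. The measure $\mu$ determines $A\varphi$ almost everywhere, hence at $p$ by continuity. So different values of $t$ give different measures.

## 6. Periodic points

For a word $\omega$ of length $n$, put
$$\tau_\omega(\varphi)=\sum_{z\in\mathrm{Per}_n}Q^\omega(z)\varphi(z).$$
We must show that $\mathbb E\tau_\omega(\varphi)\to\mu(\varphi)$ for every test function. Index a periodic orbit backwards by $z_j=f^{n-j}(z)$. Changing its starting point corresponds to rotating $\omega$ cyclically.

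### Step 1. A bound on compact sets

For compact $K\subset X$,
$$\tau_\omega(1_K)\le3b(K)W(\omega)^2.\tag{12}$$
To see this, cover $K$ by at most $b(K)W^2$ discs $\Delta$ of radius $1/(400a(K)W)$. By Lemma 6, the estimate (9) applies to $100\Delta$. Every contributing point in $\Delta$ is fixed by one of the branches $G$, and $|G'|\le1/2$ at that point. Koebe's distortion theorem gives $|G'|<1$ throughout $\Delta$. So $G$ has only one fixed point in $\Delta$, and (12) follows from (9).

### Step 2. Uniform integrability

Consider a contributing orbit with $z\notin B$. By (P), it is not a $P$-path. Let $n-j$ be the last index in $\{1,\dots,n\}$ with $P(z_{n-j})=0$, and let $k=\omega_{n-j}$. Then $z_{n-j-1}\in\operatorname{supp}\beta_k$, the point $z_{n-j}$ lies in the landing set, and $j<h_k$.

Apply (12) to the rotation of $\omega$ beginning with this letter. Its value of $W$ is $1+a_kW_j\le2a_kW_j$, where $W_j$ is formed from the other $n-1$ letters and is independent of $\omega_{n-j}$. Therefore
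$$\tau_\omega(1)\le3b(\overline B)W^2+12\sum_{j=0}^{n-1}1_{\{h_{\omega_{n-j}}>j\}}\,a_{\omega_{n-j}}^3W_j^2.$$
By (6) and (8), every term is bounded in $L^2$, uniformly in $n$. The $j$-th term of the sum has expectation at most $C\sum_{k:h_k>j}\varepsilon_ka_k^3$, which is summable in $j$ by (6). Hence the variables $\tau_\omega(1)$, $n\ge1$, are uniformly integrable.

### Step 3. Typical words

Write $O=\{p_1,\dots,p_q\}$. Choose a continuous partition of unity $(\zeta_i)$ on $X$ with $\zeta_i=1$ near $p_i$. Regard $\omega$ as the beginning of an infinite random word. Fix a large $L$, and let $N$ be the time at which the first run of $2L$ zeros is completed. This stopping time is almost surely finite.

If $N<n$, put $\omega'=(\omega_{N+1},\dots,\omega_n,\omega_1,\dots,\omega_N)$ and
$$\tau'_\omega=\sum_{i=1}^qA_{\omega'}\big(\zeta_i\cdot\varphi\circ f^N\big)(p_i)=\sum_{i=1}^qA_{\omega_{N+1}}\cdots A_{\omega_n}\big(\varphi\cdot A_{\omega_1}\cdots A_{\omega_N}\zeta_i\big)(p_i).$$
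Otherwise put $\tau'_\omega=0$. Then $|\tau'_\omega|\le q$. Condition on $N,\omega_1,\dots,\omega_N$, and apply Theorem A(2). Since $\sum\zeta_i=1$, dominated convergence gives
$$\mathbb E\tau'_\omega\to\mu(\varphi)\qquad(n\to\infty).\tag{13}$$

We compare $\tau_\omega(\varphi)$ with $\tau'_\omega$. Call $\omega'$ *bad* if some letter $k\ge1$, followed by exactly $j$ further letters, has $h_k>j-L$. Necessarily $j\ge2L$. Conditionally on the positions of the zeros, the nonzero letters have law $\varepsilon_k/(1-\varepsilon_0)$. Thus
$$\mathbb P(\text{bad})\le\frac1{1-\varepsilon_0}\sum_k\varepsilon_k(h_k-L)^+.\tag{14}$$
Suppose $\omega'$ is not bad, and consider a backward orbit of positive $\omega'$-weight that starts in $B$ or is periodic. By (P) and the definition of $h_k$, it is in $B$ after $n-L$ steps. It therefore ends in $\gamma^L(B)$.

Choose discs $V_i$ about $p_i$, of radius $C\theta^L$, with $\gamma^L(B)\subset\bigcup\frac12V_i$. For large $L$ they lie in $B$, they are $t$-small with $t=C'\theta^L$, and $\zeta_i=1$ on $V_i$. We also have
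$$W(\omega')\le W(\omega_{N+1},\dots,\omega_n)+a_{\omega_{N+1}}\cdots a_{\omega_n}W(\omega_1,\dots,\omega_N).\tag{15}$$
By (8), the first term has expectation bounded independently of $L$ and $n$. For fixed $L$, the second term and $\Pi_n$ tend to zero in probability.

Suppose now that $\omega'$ is not bad, that $tW(\omega')\le1/2$, and that $\Pi_n$ is sufficiently small. Let $G$ be a branch of $f^{-n}$ over $V_i$ with $Q^{\omega'}\circ G\not\equiv0$. Its image meets some $\frac12V_{i'}$ and has size at most $t\Pi_n$, so it lies in $\frac34V_{i'}$. If $i'\neq i$, then $G$ has no fixed point. If $i'=i$, it has exactly one, and by Cauchy's estimate this point belongs to $\mathrm{Per}_n$.

These fixed points are exactly the points $z_N$ of the contributing orbits, apart from points of weight zero. Replacing each of them by $G(p_i)$ turns $\tau_\omega(\varphi)$ into $\tau'_\omega$. By (9) and the bound on intermediate sizes,
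$$|\tau_\omega(\varphi)-\tau'_\omega|\le7q\,t\,W(\omega').$$
With (14) and (15), this shows that for every $\epsilon>0$,
$$\lim_{L\to\infty}\limsup_{n\to\infty}\mathbb P\big(|\tau_\omega(\varphi)-\tau'_\omega|>\epsilon\big)=0.$$
Uniform integrability and (13) now prove Theorem A(3).

### Step 4. The two options

Option (a) holds by construction. For (b), let $f^n(z)=z$ and $Q^n(z)>0$, and put $\lambda=(f^n)'(z)$. If the cycle meets no landing set, it is a $P$-path and hence equals $O$. Then $|\lambda|\ge2$ when $n$ is large.

Otherwise, from any point of the cycle, iterate $f$ until it first reaches a landing set. This takes fewer than $n$ steps and traverses a $P$-path in reverse. Then iterate a further $\ell$ times, where $\ell<n$ is given by (5). By (4) and (5), the derivative norm is multiplied by at least $4$ in fewer than $2n$ steps.

Repeating this $j$ times gives $4^j\le C\max(1,|\lambda|)^{2j}$, with $C$ independent of $j$. Hence $|\lambda|\ge2$. So for large $n$, all periodic points of positive weight lie in $\mathrm{Per}_n$. This completes the proof of Theorem A. ∎

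## 7. Proof of Theorem B

### 7.1. A coding lemma

Let $\mathcal W_0,\mathcal W_1,\dots$ be disjoint finite sets of *blocks*, each block having a positive integer length. Assume that

- the lengths in $\mathcal W_0$ have greatest common divisor $1$;
- for $k\ge1$, the blocks in $\mathcal W_k$ have a common length $\ell_k$, with $\ell_k\to\infty$ and $\ell_k^{-1}\log\#\mathcal W_k\to\infty$.

A *tiling* is a partition of $\mathbb Z$ into intervals, each labelled by a block of its length.

**Lemma 7.** *Let $\pi$ be a shift-equivariant Borel map from tilings to $\mathbb C^{\mathbb Z}$. Suppose its value determines the positions and labels of all tiles from $\bigcup_{k\ge1}\mathcal W_k$. Then every aperiodic automorphism $S$ of a standard probability space is isomorphic to the shift with an invariant measure carried by the image of $\pi$.*

*Proof.* Pass to a subsequence such that, with $L_k=2^k\ell_k$,
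$$\#\mathcal W_k\ge2^{2kL_k},\qquad\ell_{k+1}\ge2L_k,$$
and such that every integer at least $\ell_1$ is a sum of lengths from $\mathcal W_0$. Choose increasing partitions $\xi_k$, with at most $2^k$ atoms, that together separate points.

By the marker form of Rokhlin's lemma, there is a set visited by almost every orbit with all gaps in $[L_k,2L_k)$. Its measure is at most $1/L_k$. Call its visiting times *$k$-markers*.

At each $k$-marker $i$, propose a tile from $\mathcal W_k$ starting at $i$. Its label encodes the $\xi_k$-name of the orbit on $[i,i+2L_k)$. Discard the tile if, for some $j>k$, a $j$-marker lies within $2\ell_j$ of $i$. The remaining tiles are separated by gaps of length at least $\ell_1$.

The tile at the last $k$-marker at or before time $0$ is discarded with probability at most
$$\sum_{j>k}\frac{2L_k+4\ell_j}{L_j}\le5\cdot2^{-k}.$$
By the Borel–Cantelli lemma, almost surely it survives for all large $k$. By recurrence, surviving tiles occur arbitrarily far in both directions. Fill each gap from $\mathcal W_0$, by a rule depending only on its length, and apply $\pi$.

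The resulting map is equivariant. For all large $k$, the last surviving $k$-tile starting at or before time $0$ reveals the $\xi_k$-atom of the original point. So the map is injective on a set of full measure, and is therefore an isomorphism onto its image. ∎

### 7.2. Hénon maps

Orbits $(z_i,z_{i-1})$ of $F$ correspond to solutions of
$$f(z_i)=z_{i+1}+\delta z_{i-1}.\tag{16}$$
Apply Proposition 4 with $\eta=\sigma/(8\alpha)$ and $s=r_{n-1}$. Take $\rho$ so large that $6\alpha r\le\eta M(r)$ for $r\ge\rho$.

The three points $(v_{n-1}+\delta u_{n-1})/r_{n-1}$ are separated and have modulus at most $4\alpha$. So for one of the three $\delta$-chains there is a branch
$$D(v_{n-1}+\delta u_{n-1},\sigma r_{n-1})\to D(x,\eta r_n).\tag{17}$$
Fix that chain. A block of this tower has $2n+1$ positions, with centres
$$u_0,\dots,u_{n-1},\,x,\,v_{n-1},\dots,v_0$$
and corresponding scales $r_0,\dots,r_n,\dots,r_0$. It assigns a branch to each position:

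- at $u_j$, any of the $\kappa(r_j)$ branches over $D(u_{j+1},\sigma r_{j+1})$;
- at $x$, the branch (17);
- at $v_j$, one fixed branch of the chain over $D(\delta v_{j+1},\sigma r_{j+1})$.

There are $\prod_{j<n}\kappa(r_j)$ such blocks. This number is superexponential in $n$, because $r_j\ge M^j(\rho)$.

Choose towers numbered $k=0,1,\dots$, with $n\ge2$ and $n\to\infty$. Arrange that their bottom scales agree within a factor $2$, and that successive top scales grow by a factor of at least $10$. For $k\ge1$, let $\mathcal W_k$ be the set of blocks of tower $k$.

Let $\mathcal W_0$ contain two blocks. One is a block of tower $0$. The other is obtained by concatenating two copies of it and deleting the middle pair $v_0,u_0$. Their lengths, $2n+1$ and $4n$, are coprime.

A tiling assigns to each $i\in\mathbb Z$ a centre $c_i$, a scale $s_i$, and a branch $g_i:D(w_i,\sigma R_i)\to D(c_i,\eta s_i)$, with $s_{i\pm1}\le R_i$. Give $\prod_i\overline D(c_i,\eta s_i)$ the complete metric $\sup_i|z_i-z_i'|/s_i$. Every sequence in this product satisfies
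$$|z_{i+1}+\delta z_{i-1}-w_i|\le2\alpha\eta R_i=\sigma R_i/4.$$
At a top this is immediate from (17). At $u_j$ or $v_j$, the higher neighbour contributes an error of at most $\alpha\eta r_{j+1}$. The other neighbour contributes at most $6\alpha r_j\le\eta r_{j+1}$.

Cauchy's estimate gives $|g_i'|\le2\eta s_i/(\sigma R_i)$ on $D(w_i,\sigma R_i/2)$. Hence
$$(z_i)\longmapsto\big(g_i(z_{i+1}+\delta z_{i-1})\big)$$
is a self-map of the product with Lipschitz constant at most $4\alpha\eta/\sigma=1/2$. Its fixed point solves (16) and defines $\pi$. This map is equivariant. It is Borel because each coordinate is a limit of iterates depending on finitely many tiles.

The strict local maxima of $|z_i|$ are exactly the tops. The modulus at a top identifies its tower, and so locates every tile from $\mathcal W_k$, $k\ge1$. Distinct branches over the same disc have disjoint images, so the orbit also determines the label of the tile. Lemma 7 proves Theorem B(1).

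### 7.3. Meromorphic functions

We use the objects of Section 4 and a small disc $D_0\subset D$ centred at $p$. A block of length $\ell$ will be a branch $G$ of $f^{-\ell}$ over $D_0$ with image in $\frac12D_0$. Such maps contract the hyperbolic metric of $D_0$ uniformly. So each tiling determines a unique full orbit with $z_i=G(z_{i+\ell})$ whenever $[i,i+\ell)$ is labelled $G$. This defines an equivariant Borel map $\pi$. The orbit lies in $J$, since its points are limits of preimages of $p$.

Let $q$ be the period of $p$. By Lemma 1, after shrinking $D_0$, there is a branch $G_0$ of length congruent to $1$ modulo $q$ that maps $D_0$ into the component of $B$ containing $p$. For large $j$, take
$$\mathcal W_0=\{\gamma^{jq},\ \gamma^{(j+1)q},\ \gamma^{jq}\circ G_0\}.$$

By Lemma 6 and (L2), we may choose $D_0$ so that every $e_m(D_0)$ is $t$-small, with $t$ less than the distance from $D_0$ to $\partial B$. Each $P$-path of length $H_m$ from $e_m(p)$ then defines a branch of $f^{-(H_m+1)}$ over $D_0$. Composing with $\gamma^j$ makes it a block whenever $j$ exceeds a fixed constant and lies in the appropriate residue class modulo $q$.

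In Case I, each such path has probability at most $e^{-S_m}$. So the entrance $e_m$ supplies at least $e^{S_m}/q$ blocks of a common length $H_m+O(1)$. Use these as $\mathcal W_m$. Lemma 5 gives the required growth.

In Case II, $H_m$ is bounded. So for arbitrarily large $\ell$, infinitely many entrances supply a block of length $\ell$. Choose the sets $\mathcal W_k$ as large as required, using disjoint sets of entrances for different $k$.

The orbit segments of tiles from $\mathcal W_0$ lie in a bounded set. Discard the finitely many $\mathcal W_k$ that use an entrance whose image meets this set. A $P$-pullback of $e_m(D_0)$ that meets $D_0$ lies in $B$, and so does its next pullback.

Consequently, a tile from $\mathcal W_k$ ends at position $i$ exactly when $z_i\in e_m(D_0)$ for an entrance used in $\mathcal W_k$. The orbit also determines its label, since distinct branches of $f^{-\ell_k}$ over $D_0$ have disjoint images.

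Lemma 7 now gives an invariant measure on the space of full orbits in $J$ for which the shift is isomorphic to $S$. This system is the natural extension of its marginal on $J$. This proves Theorem B(2). ∎
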